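\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title{A higher rank shifted convolution problem via Weil's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer and Li obtained a power saving of $1/42$ for the shifted convolution
of ${\rm GL}(3)$ Hecke eigenvalues with the divisor function. We give a short
proof of their theorem, with the same uniformity and with the saving $1/26$.
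A single average of Ramanujan sums replaces their two delta symbol methods,
and all character sums are estimated by Weil's bounds in one variable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Shifted convolution problems}
The values of two multiplicative functions at $n$ and $n+h$ are expected to be
independent apart from local effects, and shifted convolution sums test this
expectation. The model is the additive divisor sum
$\sum_{n\leq x}\tau(n)\tau(n+h)$, in which both factors come from
${\rm GL}(2)$.

For ${\rm GL}(3)\times{\rm GL}(2)$ there are four basic cases. The first factor
is the ternary divisor function $\tau_3(n)$ or a cuspidal coefficient $A(n,1)$,
and the second is $\tau(n)$ or a cuspidal coefficient $\lambda(n)$. The study
of the pair $(\tau_3,\tau)$ goes back to Hooley \cite{Ho1}; see \cite{To} for a
strong error term. Pitt \cite{Pi} obtained a power saving for
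$(\tau_3,\lambda)$. Munshi \cite{Mu} did so for $(A,\lambda)$, and Xi \cite{Xi}
lowered the exponent in that case to $21/22$. The pair $(A,\tau)$ was settled
by Blomer and Li \cite[Theorem 1]{BL}, who proved the following statement with
$41/42$ in place of $25/26$.

\begin{theorem}\label{thm1}
Let $F$ be a Hecke--Maass cusp form for ${\rm SL}_3(\Z)$ with Hecke eigenvalues
$A(n,1)$, and let $W,W_0$ be smooth functions supported in $[1,2]$. For
$x\geq1$, $\eps>0$ and all non-zero integers $h,\lambda_1,\lambda_2$ we have
\[
\sum_{\lambda_1m-\lambda_2n=h}A(n,1)\tau(m)
W_0\Big(\frac{|\lambda_1|m}{x}\Big)W\Big(\frac{|\lambda_2|n}{x}\Big)
\ll_{F,W,W_0,\eps}x^{25/26+\eps}.
\]
\end{theorem}

We deduce this from a version in which the two divisors are localized, and
which sharpens \cite[Theorem 2]{BL} in the same way. Given $M_1,M_2\geq1/2$ and
smooth functions $v_1,v_2$ supported in $[1,2]$, put
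\[
\tau_{M_1,M_2}(m)=\sum_{m_1m_2=m}
v_1\Big(\frac{m_1}{M_1}\Big)v_2\Big(\frac{m_2}{M_2}\Big).
\]

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that
$M_1M_2\asymp x/|\lambda_1|$. Then
\[
\sum_{\lambda_1m-\lambda_2n=h}A(n,1)\tau_{M_1,M_2}(m)
W\Big(\frac{|\lambda_2|n}{x}\Big)\ll x^{25/26+\eps}.
\]
The implied constant depends only on $F$, $\eps$, the constants in the
hypothesis on $M_1M_2$, and a bound for the derivatives of $W,v_1,v_2$ of order
at most $14$.
\end{theorem}

The proof in \cite{BL} starts from Jutila's circle method \cite{Ju}. The error
in Jutila's approximation is analyzed by a second circle method with a
Kloosterman refinement. The approximating sum leads to character sums in two
and three variables, for which the theorems of Deligne, Adolphson--Sperber and
Bombieri--Sperber are needed. Hu and L\"u \cite{HL} recently reached the
exponent $21/22$ for $\lambda_1=\lambda_2=1$. Their exponent is better than
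ours, but their proof keeps both circle methods and the character sum estimates
of \cite{BL}, and adds a finer study of the major arcs.

Our aim is simplicity. Besides elementary tools we use only the ${\rm GL}(3)$
Voronoi formula, the Hecke relations, the Rankin--Selberg bound, and Weil's
bounds for Kloosterman sums and for sums of Legendre symbols. Like Munshi
\cite{Mu}, we detect the equation approximately by additive characters to
moduli $pt$, with primes $p\asymp P$ and $t\asymp T$. As in \cite{BL}, this
splits the sum into an approximation $S_1$ and an error $S_2$. Two observations
then shorten the argument.

The first is that the shifted convolution sum has square-root cancellation in
mean square over the shift. Indeed, exponential sums with $\tau$ are large only
near fractions with small denominator. The Voronoi formula, which is also
applied at these points in \cite{BL}, shows together with orthogonality that
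exponential sums with $A(n,1)$ are small there on average. This bounds $S_2$
using nothing but the size of the approximate delta symbol. In particular we
may take both $p$ and $t$ to be primes not dividing $h\lambda_1\lambda_2$,
which was not possible in \cite{BL}, and uniformity in these parameters comes
at no cost.

The second concerns $S_1$. The character sum modulo $pt$ factors, and its
factor modulo $t$ depends on $p$ only through the class of $p$ modulo $t$. We
take $P$ much larger than $T$, reversing the choice in \cite{BL}, and fix this
class before applying the Cauchy--Schwarz inequality. The factor modulo $t$
then becomes part of the coefficients, so no correlation sum modulo $t$ ever
appears. What remains is an estimate of P\'olya--Vinogradov type. Freezing one
factor of the modulus is familiar from the $q$-analogue of van der Corput's
method \cite{HB}. Here the variable restricted to a progression is the other
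factor of the modulus.

\subsection{An application}
In \cite[Section 5]{BL} the localized estimate is used to evaluate the first
moment of $L(1/2,F\times\chi)$ over even primitive characters of conductor
$q\asymp Q$, with error $O(Q^{2-1/41+\eps})$. Theorem \ref{thm2} can be
substituted in that deduction. Taking the parameter $X$ there to be $Q^{29/50}$
gives the error $O(Q^{2-1/25+\eps})$. We do not repeat this argument, and no
result of \cite{BL} is used below.

\section{Preparation}

We write $e(z)=e^{2\pi iz}$ and $\hat v(y)=\int_\R v(\xi)e(-\xi y)\,d\xi$. A
star restricts a sum to reduced residue classes, a bar over a residue denotes
its inverse, and $S(a,b;c)=\sum^*_{y\bmod c}e((ay+b\bar y)/c)$. The small
positive number $\eps$ need not be the same at each occurrence. Implied
constants may depend on the data listed in Theorem \ref{thm2}.

\subsection{A delta symbol}
Let $2\leq T\leq P/2$, and let $\cP\subseteq(P,2P]$ and $\cT\subseteq(T,2T]$ be
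non-empty sets of primes. Put
\begin{equation}\label{moduli}
Q=PT,\qquad \cQ=\{pt:p\in\cP,\ t\in\cT\}\subseteq(Q,4Q],\qquad
L=\sum_{q\in\cQ}\phi(q).
\end{equation}
The following is a discrete form of Jutila's approximation. (A related use of
an average over shifts appears in \cite{Le}.)

\begin{lemma}\label{delta}
The function
\[
\Delta(k)=\frac1L\sum_{q\in\cQ}\ \sumstar_{a\bmod q}e\Big(\frac{ak}{q}\Big)
\]
satisfies $\Delta(0)=1$ and $\Delta(k)\ll|k|^\eps Q/L$ for integers $k\neq0$.
\end{lemma}

\begin{proof}
The first claim is clear. Ramanujan sums are multiplicative in the modulus, so
\[
L\Delta(k)=\Big(\sum_{p\in\cP,\ p\mid k}p-|\cP|\Big)
\Big(\sum_{t\in\cT,\ t\mid k}t-|\cT|\Big),
\]
and this is $O(PT\tau(|k|)^2)$ for $k\neq0$.
\end{proof}

\subsection{Voronoi summation}
For $X\geq1/2$ and a smooth function $w$ supported in $[1,2]$, let
\[
f_w(\alpha)=\sum_nA(n,1)w\Big(\frac nX\Big)e(n\alpha),\qquad
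\|w\|=\max_{0\leq j\leq6}\|w^{(j)}\|_\infty.
\]
The Voronoi formula \cite{MS,GL} states that for $(a,q)=1$ we have
$f_w(a/q)=\sum_{d\mid q}f_{w,d}(a,q)$, where
\begin{equation}\label{vor}
f_{w,d}(a,q)=\Big(\frac Xq\Big)^{1/2}\sum_\pm\sum_{n\geq1}
\frac{A(d,n)}{\sqrt n}S\Big(\bar a,\pm n;\frac qd\Big)
\Phi_\pm\Big(\frac{d^2nX}{q^3}\Big).
\end{equation}
Here, with $\widetilde w$ the Mellin transform of $w$,
\begin{gather*}
\Phi_\pm(y)=\frac1{2\pi i}\int_{(0)}G_\pm(s)\,
\widetilde w(\tfrac12-s)\,y^{-s}\,ds,\\
G_\pm(s)=\frac{\pi^{-3s}}2\Bigg(
\prod_{j=1}^3\frac{\Gamma(\frac14+\frac{s+\kappa_j}2)}
{\Gamma(\frac14-\frac{s+\kappa_j}2)}\mp i
\prod_{j=1}^3\frac{\Gamma(\frac34+\frac{s+\kappa_j}2)}
{\Gamma(\frac34-\frac{s+\kappa_j}2)}\Bigg),
\end{gather*}
and the archimedean parameters $\kappa_j$ depend only on $F$ and satisfy
$\sum\kappa_j=0$ and $|\Re\kappa_j|<1/2$. It is convenient to take the weight
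out of the sum over $n$.

\begin{lemma}\label{voronoi}
There are functions $\Psi_\pm(y)\ll\|w\|(1+y)^{-1}$ such that
\[
f_{w,d}(a,q)=\Big(\frac Xq\Big)^{1/2}\sum_\pm\int_1^\infty
\Psi_\pm\Big(\frac{d^2NX}{q^3}\Big)\sum_{n\leq N}\frac{A(d,n)}{\sqrt n}
S\Big(\bar a,\pm n;\frac qd\Big)\frac{dN}N.
\]
\end{lemma}

\begin{proof}
Let $\Psi_\pm(y)=-y\Phi_\pm'(y)$. In the strip $0\leq\Re s\leq1$ the function
$G_\pm$ is holomorphic and $O((1+|s|)^3)$ by Stirling's formula, while
$\widetilde w(\frac12-s)\ll\|w\|(1+|s|)^{-6}$. Integrating over $\Re s=0$ or
$\Re s=1$, we see that $\Phi_\pm(y)$ and $\Psi_\pm(y)$ are
$O(\|w\|(1+y)^{-1})$. Now insert
$\Phi_\pm(ny)=\int_n^\infty\Psi_\pm(Ny)\,dN/N$ into \eqref{vor}. The sum and
integral converge absolutely by \eqref{hecke} below and may be interchanged.
\end{proof}

The integral over $N$ will always be estimated by
\begin{equation}\label{integral}
\int_1^\infty\frac{N^\eps(N+R)^{1/2}}{1+N/N_0}\,\frac{dN}N
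\ll(N_0+R)^{1/2+\eps}\qquad(N_0>0,\ R\geq1),
\end{equation}
which follows on splitting the range at $N_0+R$.

For the divisor function, Poisson summation suffices. Suppose that
$M_1\leq M_2$, and put
\[
Y=M_1M_2,\qquad g(\alpha)=\sum_m\tau_{M_1,M_2}(m)e(m\alpha).
\]

\begin{lemma}\label{divisor}
{\rm (a)} For $\alpha\in\R$ we have
\[
|g(\alpha)|^2\ll Y^2\sum_{c\leq2\sqrt Y}\frac1{c^2}\sum_{b\in\Z}
\Big(1+Y\Big|\alpha-\frac bc\Big|\Big)^{-14}.
\]
{\rm (b)} Suppose that $Y\ll Q^2$. For $Q<q\leq4Q$ and $(a,q)=1$ we have
\[
g\Big(\frac aq\Big)=\sum_{m\in\Z}\beta_q(m)e\Big(-\frac{\bar am}q\Big),
\qquad|\beta_q(m)|\leq\beta(m),\qquad\sum_{m\in\Z}\beta(m)\ll Q,
\]
where $\beta_q$ is independent of $a$, and $\beta$ is independent of $a$ and
$q$. In particular $g(a/q)\ll Q$.
\end{lemma}

\begin{proof}
(a) Poisson summation in $m_2$ gives
\[
g(\alpha)=M_2\sum_{m_1}v_1\Big(\frac{m_1}{M_1}\Big)
\sum_{\ell\in\Z}\hat v_2\big(M_2(\ell-m_1\alpha)\big).
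\]
A reduced fraction $b/c$ occurs as $\ell/m_1$ at most $2M_1/c$ times. Hence
\[
g(\alpha)\ll Y\sum_{c\leq2M_1}\frac1c\sum_{\substack{b\in\Z\\(b,c)=1}}
\Big(1+Y\Big|\alpha-\frac bc\Big|\Big)^{-14}.
\]
Since $M_1\leq\sqrt Y$, these fractions are at least $1/(4Y)$ apart. The double
sum without the factor $1/c$ is therefore $O(1)$, and the claim follows from
the Cauchy--Schwarz inequality.

(b) Poisson summation modulo $q$ in $m_1$ and $m_2$ gives the expansion with
\[
\beta_q(m)=\frac Yq\sum_{\substack{k,\ell\in\Z\\k\ell=m}}
\hat v_1\Big(\frac{kM_1}q\Big)\hat v_2\Big(\frac{\ell M_2}q\Big).
\]
We have $\hat v_j(kM_j/q)\ll(1+|k|M_j/Q)^{-2}$, and this majorant has sum
$O(Q/M_j)$ over $k\neq0$. This provides $\beta(m)$ for $m\neq0$. Another
application of Poisson summation shows that
\[
\sum_{k\in\Z}\hat v_j\Big(\frac{kM_j}q\Big)
=\frac q{M_j}\sum_{1\leq k\leq2M_j/q}v_j\Big(\frac{kq}{M_j}\Big)\ll1.
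\]
Hence $\beta_q(0)\ll Y/Q\ll Q$.
\end{proof}

\subsection{Bounds for Hecke eigenvalues}
We recall from \cite{Go} the relations
\[
A(d,n)=\sum_{k\mid(d,n)}\mu(k)A(d/k,1)A(1,n/k),\qquad|A(1,n)|=|A(n,1)|,
\]
and the Rankin--Selberg bound $\sum_{n\leq N}|A(n,1)|^2\ll N^{1+\eps}$. With
$B(n)=\sum_{k\mid n}|A(k,1)|^2$, they imply
\begin{equation}\label{hecke}
|A(d,n)|^2\leq B(d)B(n),\qquad\sum_{n\leq N}\frac{B(n)}n\ll N^\eps.
\end{equation}

\begin{lemma}\label{meansquare}
For $q\geq1$, $d\mid q$ and $\lambda\in\Z$ we have
\begin{align}
\frac1q\ \sumstar_{a\bmod q}|f_{w,d}(a,q)|^2
&\ll\|w\|^2q^\eps\,\frac{B(d)}d\Big(X+\frac{q^2}d\Big),\label{ms1}\\
\frac1q\sum_{b\bmod q}\Big|f_w\Big(\frac{\lambda b}q\Big)\Big|^2
&\ll\|w\|^2q^\eps(X+q^2).\label{ms2}
\end{align}
\end{lemma}

\begin{proof}
Put $c=q/d$ and let $u_n$ be complex numbers. Extending the sum over $\bar a$
to all classes modulo $q$ and using orthogonality twice, we obtain
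\[
\sumstar_{a\bmod q}\Big|\sum_{n\leq N}u_nS(\bar a,\pm n;c)\Big|^2
\leq q\sum_{y\bmod c}\Big|\sum_{n\leq N}u_ne\Big(\frac{ny}c\Big)\Big|^2
\leq q(N+c)\sum_{n\leq N}|u_n|^2.
\]
For $u_n=A(d,n)/\sqrt n$ the last sum is $O(B(d)N^\eps)$ by \eqref{hecke}. Now
Lemma \ref{voronoi}, Minkowski's inequality and \eqref{integral} give
\[
\sumstar_{a\bmod q}|f_{w,d}(a,q)|^2
\ll\|w\|^2q^\eps XB(d)\Big(\frac{q^3}{d^2X}+\frac qd\Big),
\]
which is \eqref{ms1}.

Cancelling the common factor of $\lambda$ and $q$ does not change the left side
of \eqref{ms2}, so we may assume that $(\lambda,q)=1$, and then that
$\lambda=1$. Sort the fractions $b/q$ by their reduced denominator $q'\mid q$,
and apply \eqref{ms1} to each $q'$ and each $d\mid q'$. Since
$B(d)/d\ll d^\eps$, this gives \eqref{ms2}.
\end{proof}

\subsection{Character sums}
We use two theorems of Weil for an odd prime $p$; see \cite[Chapter 11]{IK}.
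The first is that $|S(a,b;p)|\leq2\sqrt p$ if $p\nmid a$. The second is that
\[
\Big|\sum_{a\bmod p}\Big(\frac{R(a)}p\Big)\Big|\leq3\sqrt p
\]
if $R$ is a quartic polynomial over $\mathbb F_p$ which is not a square over
$\overline{\mathbb F}_p$.

Fix integers $h_1,h_2$ and define
\begin{equation}\label{defK}
K_q(r,n)=\sumstar_{a\bmod q}\ \sumstar_{y\bmod q}
e\Big(\frac{r(h_1a+h_2\bar a+\bar ay+n\bar y)}q\Big).
\end{equation}
All bounds in this subsection are uniform in $h_1$ and $h_2$. For distinct
primes $p,t$, the Chinese remainder theorem gives
\begin{equation}\label{crt}
K_{pt}(1,n)=K_p(\bar t,n)K_t(\bar p,n).
\end{equation}
Part (b) of the next lemma uses Hooley's device \cite{Ho2} of averaging over
the additive character and counting points on the fibres of the phase.

\begin{lemma}\label{local}
Let $p\nmid2h_1$ be a prime.

{\rm (a)} If $p\nmid r$, then $K_p(r,n)=\sum^*_{y\bmod p}\gamma(y)e(ny/p)$,
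where $\gamma(y)$ is independent of $n$ and $|\gamma(y)|\leq2\sqrt p$.

{\rm (b)} For every $n\in\Z$ we have $\sum^*_{r\bmod p}|K_p(r,n)|^2\leq16p^3$.
\end{lemma}

\begin{proof}
(a) Replace $y$ by $r\bar y$ in \eqref{defK}. Then
$\gamma(y)=S(rh_1,r(h_2+r\bar y);p)$.

(b) If $p\mid n$, the sum over $y$ in \eqref{defK} has absolute value $1$, so
$|K_p(r,n)|\leq p$. Let $p\nmid n$. For $a\in\mathbb F_p^\times$ and
$c\in\mathbb F_p$, the equation $h_1a+h_2\bar a+\bar ay+n\bar y=c$ is
equivalent to
\[
y^2+U_c(a)y+na=0,\qquad U_c(a)=h_1a^2-ca+h_2.
\]
The number of solutions is $1$ plus the Legendre symbol of the discriminant,
and $y=0$ is not a solution. For $p\nmid r$ it follows that
\[
K_p(r,n)=\sum_{c\bmod p}E(c)e\Big(\frac{rc}p\Big),\qquad
E(c)=\sumstar_{a\bmod p}\Big(\frac{U_c(a)^2-4na}p\Big).
\]
Suppose that $U_c^2-4na=V^2$ in $\overline{\mathbb F}_p[a]$. Then
$(U_c-V)(U_c+V)=4na$, so both factors have degree at most one. This is
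impossible, as their sum has degree two. Hence
$|E(c)|\leq3\sqrt p+1\leq4\sqrt p$, and Parseval's identity bounds the sum in
(b) by $p\sum_c|E(c)|^2\leq16p^3$.
\end{proof}

The following bilinear estimate is the source of the saving in $S_1$.

\begin{lemma}\label{bilinear}
Let $\cQ$ be as in \eqref{moduli}, and suppose that no prime in $\cP\cup\cT$
divides $h_1$. For $N\geq1$, complex numbers $u_n$ and either sign, we have
\[
\sum_{q\in\cQ}\Big|\sum_{n\leq N}u_nK_q(1,\pm n)\Big|^2
\ll Q^2T^2\Big(N+\frac{P^2}T\Big)(\log P)\sum_{n\leq N}|u_n|^2.
\]
\end{lemma}

\begin{proof}
Fix $t\in\cT$ and a reduced class $r$ modulo $t$. The set $\cP_r$ of primes
$p\in\cP$ with $\bar p\equiv r\pmod t$ has $O(P/T)$ elements. For $p\in\cP_r$,
\eqref{crt} reads
\[
K_{pt}(1,\pm n)=K_t(r,\pm n)k_p(n),\qquad k_p(n)=K_p(\bar t,\pm n),
\]
and the first factor does not depend on $p$.

Consider the Gram matrix $H(p,p')=\sum_{n\leq N}k_p(n)\overline{k_{p'}(n)}$,
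indexed by $\cP_r$. By Lemma \ref{local}(a) and Parseval's identity, the sum of
$|k_p(n)|^2$ over a period is at most $4p^3$. Thus $H(p,p)\ll P^2(N+P)$. For
$p\neq p'$ we insert the expansion of Lemma \ref{local}(a) and sum the
geometric series in $n$. The frequencies $y/p-y'/p'$ are multiples of
$1/(pp')$ which are distinct and non-zero modulo $1$. Hence
\[
H(p,p')\ll P\sum_{1\leq j\leq pp'/2}\frac{pp'}j\ll P^3\log P.
\]
The largest eigenvalue of $H$ is the squared operator norm of the matrix
$(k_p(n))$, and it is at most $\max_p\sum_{p'}|H(p,p')|$ (this is Bombieri's
inequality \cite{Bo}). Applying this matrix to the vector $(u_nK_t(r,\pm n))_n$,
we obtain
\[
\sum_{p\in\cP_r}\Big|\sum_{n\leq N}u_nK_{pt}(1,\pm n)\Big|^2
\ll P^2\Big(N+\frac{P^2}T\Big)(\log P)\sum_{n\leq N}|u_n|^2|K_t(r,\pm n)|^2.
\]
Finally we sum over $r$ and $t$. By Lemma \ref{local}(b) we have
$\sum_{t\in\cT}\sum^*_{r\bmod t}|K_t(r,\pm n)|^2\ll T^4$ for each $n$, and
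$P^2T^4=Q^2T^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We may assume that $x$ is large, that $M_1\leq M_2$ and, after changing the
sign of the equation, that $\lambda_1>0$. Put $X=x/|\lambda_2|$ and
$Y=M_1M_2\asymp x/\lambda_1$, and let $D(k)$ denote the sum in Theorem
\ref{thm2} with $k\in\Z$ in place of $h$. Then
\begin{equation}\label{generating}
\sum_kD(k)e(k\alpha)=g(\lambda_1\alpha)f_W(-\lambda_2\alpha),
\end{equation}
and $D(k)=0$ unless $k\ll x$. There is nothing to prove unless $X\geq1/2$ and
$h,\lambda_1,\lambda_2\ll x$, so we assume this. Let
\begin{equation}\label{choice}
P=x^{5/13},\qquad T=x^{2/13},\qquad Q=PT=x^{7/13},
\end{equation}
and let $\cP$ and $\cT$ consist of all primes in $(P,2P]$ and $(T,2T]$,
respectively, that do not divide $h\lambda_1\lambda_2$. Only $O(1)$ primes are
excluded, so $L\gg Q^2(\log x)^{-2}$. Since $\Delta(0)=1$, we have
$D(h)=S_1+S_2$ with
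\[
S_1=\sum_kD(k)\Delta(k-h),\qquad S_2=-\sum_{k\neq h}D(k)\Delta(k-h).
\]

\subsection{Estimation of $S_2$}
We bound the mean square of $D(k)$. Apply Parseval's identity to
\eqref{generating}, insert Lemma \ref{divisor}(a), and write
$\alpha=b/(\lambda_1c)+z$. Using the periodicity of $f_W$ and
$\lambda_1Y\asymp x$, we find that
\[
\sum_k|D(k)|^2\ll Y^2\sum_{c\leq2\sqrt Y}\frac1{c^2}\int_\R\
\sum_{b\bmod\lambda_1c}
\Big|f_W\Big(-\frac{\lambda_2b}{\lambda_1c}-\lambda_2z\Big)\Big|^2
\frac{dz}{(1+x|z|)^{14}}.
\]
We have $f_W(\alpha-\lambda_2z)=f_w(\alpha)$ for the weight
$w(\xi)=W(\xi)e(-\lambda_2Xz\xi)$, which satisfies $\|w\|\ll(1+x|z|)^6$. Thus
\eqref{ms2} with $q=\lambda_1c$ gives
\[
\sum_k|D(k)|^2\ll x^\eps\,\frac{\lambda_1Y^2}x\sum_{c\leq2\sqrt Y}
\frac{X+\lambda_1^2c^2}c\ll x^\eps(XY+\lambda_1^2Y^2)\ll x^{2+\eps}.
\]
By Lemma \ref{delta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{s2final}
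S_2\ll\frac{x^\eps}Q\sum_{k\ll x}|D(k)|\ll\frac{x^{3/2+\eps}}Q.
\end{equation}

\subsection{Estimation of $S_1$}
Choose integers $\bar\lambda_1,\bar\lambda_2$ which are inverse to
$\lambda_1,\lambda_2$ modulo every prime in $\cP\cup\cT$. We insert the
definition of $\Delta$, use \eqref{generating}, and replace $a$ by
$-\bar\lambda_2a$. After Voronoi summation this gives
\[
S_1=\frac1L\sum_{q\in\cQ}\ \sumstar_{a\bmod q}
e\Big(\frac{\bar\lambda_2ha}q\Big)
g\Big(-\frac{\lambda_1\bar\lambda_2a}q\Big)\sum_{d\mid q}f_{W,d}(a,q).
\]
Let $S_{1,0}$ and $S_{1,1}$ be the contributions of $d>1$ and $d=1$,
respectively.

Every divisor $d>1$ of an element of $\cQ$ exceeds $T$. Bounding $g$ by $O(Q)$
with Lemma \ref{divisor}(b), and the sum over $a$ by the Cauchy--Schwarz
inequality and \eqref{ms1}, we get
\[
S_{1,0}\ll x^\eps\Big(X+\frac{Q^2}T\Big)^{1/2}
\sum_{T<d\leq4Q}\frac Qd\Big(\frac{B(d)}d\Big)^{1/2}.
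\]
The last sum is $O(Q^{1+\eps}T^{-1/2})$ by the Cauchy--Schwarz inequality and
\eqref{hecke}. Hence
\begin{equation}\label{s10}
S_{1,0}\ll x^\eps\Big(\frac{x^{1/2}Q}{T^{1/2}}+\frac{Q^2}T\Big).
\end{equation}

In $S_{1,1}$ we insert Lemma \ref{voronoi} and the expansion in Lemma
\ref{divisor}(b). The sum over $a$ becomes
\[
\sumstar_{a\bmod q}
e\Big(\frac{\bar\lambda_2ha+\bar\lambda_1\lambda_2m\bar a}q\Big)
S(\bar a,\pm n;q).
\]
This is $K_q(1,\pm n)$ with $h_1=\bar\lambda_2h$ and
$h_2=\bar\lambda_1\lambda_2m$. These two integers do not depend on $q$, and no
prime in $\cP\cup\cT$ divides $h_1$. Taking absolute values, we obtain
\[
S_{1,1}\ll\frac{X^{1/2}}{LQ^{1/2}}\sum_{m\in\Z}\beta(m)\sum_\pm\int_1^\infty
\sum_{q\in\cQ}\Big|\sum_{n\leq N}\frac{A(1,n)}{\sqrt n}K_q(1,\pm n)\Big|
\Big(1+\frac{NX}{Q^3}\Big)^{-1}\frac{dN}N.
\]
By the Cauchy--Schwarz inequality, Lemma \ref{bilinear} and \eqref{hecke}, the
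sum over $q$ is
\[
\ll(xN)^\eps Q^{3/2}T\Big(N+\frac{P^2}T\Big)^{1/2},
\]
uniformly in $m$. Since $\sum_m\beta(m)\ll Q$, it follows from \eqref{integral}
that
\begin{equation}\label{s11}
S_{1,1}\ll x^\eps X^{1/2}T\Big(\frac{Q^3}X+\frac{P^2}T\Big)^{1/2}
\ll x^\eps\Big(TQ^{3/2}+\frac{x^{1/2}Q}{T^{1/2}}\Big).
\end{equation}

\subsection{The endgame}
Adding \eqref{s2final}, \eqref{s10} and \eqref{s11} gives
\[
D(h)\ll x^\eps\Big(\frac{x^{3/2}}Q+TQ^{3/2}+\frac{x^{1/2}Q}{T^{1/2}}
+\frac{Q^2}T\Big).
\]
With the values \eqref{choice}, each of the first three terms equals
$x^{25/26}$ and the last equals $x^{24/26}$. This proves Theorem \ref{thm2}.
\qed

\section{Proof of Theorem \ref{thm1}}

As before we may assume that $\lambda_1>0$. Fix a smooth function $v$ supported
in $[1,2]$ with $\sum_{j\in\Z}v(2^{-j/2}\xi)=1$ for $\xi>0$, and take
$v_1=v_2=v$. Then $\tau=\sum\tau_{M_1,M_2}$, where $M_1,M_2\geq1/2$ run over
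the integral powers of $\sqrt2$. By the support of $W_0$, only the $O(\log2x)$
pairs with
\[
\frac x{4\lambda_1}\leq M_1M_2\leq\frac{2x}{\lambda_1}
\]
contribute to the sum in Theorem \ref{thm1}. If $\lambda_1m-\lambda_2n=h$, then
\[
W_0\Big(\frac{\lambda_1m}x\Big)W\Big(\frac{|\lambda_2|n}x\Big)
=W_1\Big(\frac{|\lambda_2|n}x\Big),\qquad
W_1(\xi)=W(\xi)\,W_0\Big(\operatorname{sgn}(\lambda_2)\xi+\frac hx\Big).
\]
The function $W_1$ is supported in $[1,2]$, and its derivatives are bounded in
terms of $W$ and $W_0$ alone. Applying Theorem \ref{thm2} with the weight $W_1$
to each pair $(M_1,M_2)$ proves Theorem \ref{thm1}. \qed

\end{document}
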